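\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\scshape\centering\large}
\titleformat*{\subsection}{\bfseries}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Large-Data Stability of the Double-Cusp Spacetimes\\ and a Sharp Threshold for the Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The double cusps are explicit vacuum spacetimes that model a torus neck between two hyperbolic cusps. Each corresponds to a geodesic segment of the hyperbolic plane, of some length $\ell$. Bellati and Reiris proved that they are stable under small $\T^2$-symmetric perturbations with vanishing twist constants. We remove the smallness assumption: without twist, the double cusp attracts arbitrarily large perturbations, in every weighted Sobolev norm and at the optimal rate. We then decide the stability question in the full $\T^2$-symmetric class. When twist is allowed, the double cusp is stable if and only if $\ell\le\sqrt3\,\pi$. At the threshold, exponential decay is replaced by polynomial decay. For every $\ell>\sqrt3\,\pi$ we construct a self-similar twisted neck with the same ends. Just above the threshold, we prove that solutions with small non-zero twist converge to a twisted neck.
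\end{abstract}

\tableofcontents

\section{Introduction}

The works of Fischer--Moncrief \cite{FM} and Anderson \cite{A1,A2} suggest that an expanding vacuum spacetime, seen at the right scale, splits into hyperbolic pieces and collapsing graph manifolds. In the simplest non-trivial configuration, two hyperbolic cusps are joined by a long torus neck. Reiris \cite{Re} found explicit solutions on $\R\times\R\times\T^2$ that model this neck, the \emph{double cusps}. The conformal classes of the two cusp tori are points of the hyperbolic plane, and the neck interpolates between them along a geodesic segment. We denote its length, in curvature $-1$, by $\ell$.

Bellati and Reiris \cite{BR} proved that the double cusps are future stable. In their time coordinate $t$, perturbations decay like $(1+t)e^{-t}$ in a weighted $H^3$ norm. Besides the symmetry, their theorem has two restrictions. The perturbation must be small, unless it is polarized, and its twist constants must vanish. In this article we examine both.

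The first restriction is unnecessary. Without twist, the decay estimate holds for data of any size and in every weighted $H^k$ norm, $k\ge3$, and its rate cannot be improved (Theorem \ref{th:large}).

The second restriction hides an instability. In the full $\T^2$-symmetric class, the double cusp is stable exactly when
\[
\ell\le\sqrt3\,\pi .
\]
In this range it attracts data of any size whose twist is small enough (Theorem \ref{th:stable}). Outside this range, no solution with non-zero twist converges to it (Theorem \ref{th:unstable}). The unstable double cusps have twisted self-similar companions with the same ends, which become the attractors when $\ell$ is slightly above the threshold (Theorem \ref{th:twisted}). Hence, for cusps of sufficiently different shapes, the double cusp is a stable model of the neck only if something keeps the twist equal to zero.

From \cite{BR} we take the wave map formulation, the energy used there for a $C^0$ bound, and the substitution that turns the linearized problem into a wave equation with a potential. To obtain decay we add lower order corrections to the energy, as Ringstr\"om did for $\T^3$-Gowdy spacetimes \cite{Ri1}. The pointwise bounds are a version of the light cone estimates of \cite{Mo,BCIM}. The stability of geodesics as wave maps is studied in other settings by Sideris \cite{Si} and, for damped maps from a circle, by Coron, Krieger and Xiang \cite{CKX}. On $\T^3$, twist is known to change the future asymptotics \cite{Ri2,LS,BIL}. The closest analogue of our exchange of stability is spatially homogeneous: in the exceptional Bianchi class VI$_{-1/9}$, the Robinson--Trautman solution replaces the plane waves as the attractor \cite{HHW}.

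Three questions are left open. We do not know whether large twist dies out when $\ell\le\sqrt3\,\pi$. We do not determine the final state when $\ell$ is far above the threshold. Finally, we prove no stability result without symmetry.

\section{The double cusps among the $\T^2$-symmetric spacetimes}

\subsection{The Einstein equations with twist.}

We consider metrics
\begin{equation}\label{metric}
g=e^{2a}(-dt^2+dx^2)+R\,H_{IJ}(d\theta^I+\Omega^Idx)(d\theta^J+\Omega^Jdx),\qquad
H=\begin{pmatrix}e^{2W}+q^2e^{-2W}&-qe^{-2W}\\-qe^{-2W}&e^{-2W}\end{pmatrix},
\end{equation}
whose coefficients depend only on $(t,x)$. The metrics of \cite{BR} are those with $\Omega=0$. We regard $\chi=(W,q)$ as a map into the hyperbolic plane $\Hy$, with metric $4dW^2+e^{-4W}dq^2$ and connection $D$. For a constant covector $K\in\R^2$, put
\[
\Phi_K=H^{IJ}K_IK_J,\qquad N=\nabla\ln\Phi_K,\qquad U=\tfrac12e^{2a}R^{-3}\Phi_K(\chi),\qquad \rho=a+\tfrac14\ln R .
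\]
For $K\neq0$, $N$ is a unit vector field on $\Hy$ that depends only on $\hat K=K/|K|$. If $K=0$, then $U=0$ and we choose $\hat K$ arbitrarily.

Write $\Box=\partial_t^2-\partial_x^2$, $\partial_\pm=\partial_t\pm\partial_x$, $R_\pm=\partial_\pm R$, $\chi_\pm=\partial_\pm\chi$, and so on. The vacuum equations say that $\Omega^I_t=e^{2a}R^{-2}H^{IJ}K_J$ for a constant $K$, the \emph{twist}, and that
\begin{gather}
\Box R=RU,\label{eqR}\\
D_t(R\chi_t)-D_x(R\chi_x)=-RUN,\label{eqchi}\\
\Box\rho=-\tfrac14\langle\chi_+,\chi_-\rangle-\tfrac54U,\label{eqrho}\\
\mathcal C_\pm:=\partial_\pm^2R-2\rho_\pm R_\pm+\tfrac12R|\chi_\pm|^2=0.\label{constr}
\end{gather}
These are equations (2.8)--(2.10) of \cite{BCIM}. There the angles are chosen so that $K_1=0$, and the functions called $e^{2U}$, $A$ and $\nu$ are our $RH_{11}$, $H_{12}/H_{11}$ and $a+\frac12\ln(RH_{11})$.\footnote{For $K=0$ we recover the system of \cite{BR}, apart from the sign of the term $2W_tW_x$ in its momentum constraint, which appears to be a misprint.} Equations \eqref{eqR} and \eqref{eqchi} imply
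\begin{equation}\label{bianchi}
\partial_\mp\mathcal C_\pm=-2R_\pm\big(\Box\rho+\tfrac14\langle\chi_+,\chi_-\rangle+\tfrac54U\big).
\end{equation}
Thus the evolution equations \eqref{eqR}--\eqref{eqrho} propagate the constraints \eqref{constr}. When $K\ne0$, neither $R$ nor $\chi$ decouples from $a$.

\subsection{The double cusps and the origin of the threshold.}

The system is preserved if we multiply $R$ and $e^a$ by constants, or change the angles by a matrix in $SL(2,\R)$, and transform $K$ accordingly. The last operation acts on $\Hy$ by isometries. Let
\[
w=\cosh 2x,\qquad \vartheta=\arctan(\sinh 2x),\qquad\text{so that}\qquad \cos\vartheta=1/w,\quad \vartheta'=2/w .
\]
Up to these operations, the double cusps are the solutions with $K=0$ and
\begin{equation}\label{background}
R_b=e^{2t}w,\qquad W_b=\tfrac12W_0\vartheta,\qquad q_b=0,\qquad a_b=\tfrac12(3+W_0^2)t-\tfrac14(1+W_0^2)\ln w .
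\end{equation}
The constant $W_0$ is the one used in \cite{BR}, and $\ell=\pi|W_0|$. We also allow $W_0=0$. Throughout,
\[
\nu:=W_0^2-3=\ell^2/\pi^2-3 .
\]

To see why the sign of $\nu$ matters, let $A_\pm=R_\pm/R$. Where $A_\pm>0$, define
\[
\sigma=\frac{U}{A_+A_-}=-\frac{\Phi_K(\chi)}{2R\,g(\nabla R,\nabla R)} .
\]
This scalar measures the twist. It does not depend on the coordinates $(t,x)$ or on the scale of $g$, and it vanishes on every double cusp. If $K\neq 0$, equation \eqref{eqR} gives
\begin{equation}\label{sigma}
\partial_\pm\ln\frac{\sigma}{\Phi_K(\chi)}=A_\pm\Big(\frac{|\chi_\pm|^2}{2A_\pm^2}-\frac32-\sigma\Big)-\frac{\mathcal C_\pm}{R_\pm}.
\end{equation}
At the waist $x=0$ of the double cusp, $A_\pm=2$ and $|\chi_\pm|=2|W_0|$. A small $\sigma$ should therefore behave like $e^{\nu t}$. When $\nu=0$ the outcome is decided by a nonlinear term, which is computed in Lemma \ref{lem:c}.

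Section \ref{sec:statements} contains the statements. In Section \ref{sec:large} we study \eqref{eqchi} as a forced wave map with large data, which settles the case $K=0$. The threshold is established in Section \ref{sec:threshold}, and the twisted necks are treated in Section \ref{sec:twisted}. Section \ref{sec:spacetime} deals with geodesic completeness and with the constraints.

\section{The main results}\label{sec:statements}

\subsection{Norms and classes of initial data.}

We use the norms of \cite{BR}. Let $\tH^i$ be the Sobolev space with norm $\norm{f}_i^2=\sum_{l\le i}\int_\R|\partial_x^lf|^2w\,dx$. Let $C_0^i$ consist of the $C^i$ functions whose derivatives of order at most $i$ vanish at infinity. With $\partial=(\partial_t,\partial_x)$, set
\begin{align*}
\tM_k(t)&=\norm{W-W_b}_k+\norm{W_t}_{k-1}+\norm{q}_k+\norm{q_t}_{k-1},\\
m_k(t)&=\norm{R-R_b}_{C^k}+\norm{\partial_t(R-R_b)}_{C^{k-1}},\\
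\mathcal N_k&=|(a-a_b)(0,0)|+\norm{\partial(a-a_b)(0,\cdot)}_{k-1}.
\end{align*}
Fix $k\ge3$ and $M\ge1$. Let $R^{\rm free}$ solve $\Box R^{\rm free}=0$ with the initial data of $R$. We say that data for $(R,\chi)$ have \emph{size $M$} if the data of $R-R_b$ lie in $C_0^k\times C_0^{k-1}$ and
\[
|W_0|\le M,\qquad \tM_k(0)+m_k(0)\le M,\qquad R^{\rm free}\ge R_b/M\quad\text{for }t\ge0 .
\]
Data for $(R,\chi,a)$ have size $M$ if, in addition, $\mathcal N_k\le M$. The constraints are imposed only where we say so.

Since $R^{\rm free}/R_b\to1$ at infinity, the condition on $R^{\rm free}$ holds for some $M$ as soon as $R^{\rm free}>0$. For $K=0$ this just says that the tori keep a positive area. The hypothesis $m_0(0)<2/3$ of \cite{BR} implies $R^{\rm free}\ge R_b/3$.

We write $X\simeq Y$ for $C^{-1}Y\le X\le CY$, and
\[
\kappa(t)=(1+t)e^{-t},\qquad \kappa_2(t)=(1+t)e^{-2t},\qquad e_\delta(t)=e^{-\delta t},\qquad (f_1*f_2)(t)=\int_0^tf_1(t-\tau)f_2(\tau)\,d\tau .
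\]

\subsection{Statement on the perturbations without twist.}

The first theorem removes the smallness assumption from the main theorem of \cite{BR}, and extends it from $k=3$ to all $k\geq 3$.

\begin{theorem}[Stability for large data]\label{th:large}
Let $K=0$. All data for $(R,\chi)$ of size $M$ have a unique $C^2$ solution of \eqref{eqR}--\eqref{eqchi} defined for $t\ge0$, and
\begin{equation}\label{mainest}
\tM_k(t)\le C(1+t)e^{-t}\big(\tM_k(0)+m_k(0)\big).
\end{equation}
The constant $C$ depends only on $k$ and $M$. The factor $(1+t)e^{-t}$ cannot be replaced by any function that is $o(te^{-t})$.
\end{theorem}

An initial curve with $\chi_x\in\tH^{k-1}$ has two endpoints in $\Hy$. By the Hardy inequality \eqref{hardy} below, it differs from the segment joining them by an element of $\tH^k$. So the theorem applies to all data with $\partial\chi\in\tH^{k-1}$, and the endpoints determine the limit.

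\subsection{Statements on the perturbations with twist.}

The next two theorems decide the stability of every double cusp in the full $\T^2$-symmetric class.

\begin{theorem}[Stability for $\ell\le\sqrt3\,\pi$]\label{th:stable}
Let $\nu\le0$, and put
\[
\mu_K(t)=|K|^2e^{\nu t}\quad\text{if }\nu<0,\qquad \mu_K(t)=\frac{|K|^2}{1+|K|^2t}\quad\text{if }\nu=0 .
\]
For every $M$ there are $K_0,C>0$, depending only on $k$, $M$ and $W_0$, with the following property. For data of size $M$ with $|K|\le K_0$, the solution of \eqref{eqR}--\eqref{eqrho} is defined for all $t\ge0$, and
\begin{gather}
\tM_k(t)+e^{-2t}m_k(t)\le C\kappa(t)\big(\tM_k(0)+m_k(0)\big)+C(\kappa*\mu_K)(t),\label{twistest}\\
U(t,x)\le C\mu_K(t)w^{-3},\qquad U(t,0)\ge C^{-1}\mu_K(t).\label{Uest}
\end{gather}
\end{theorem}

\begin{theorem}[Instability for $\ell>\sqrt3\,\pi$]\label{th:unstable}
Let $\nu>0$.
\begin{enumerate}
\item For every $M$ there are $K_0,\epsilon_0,C>0$ such that, for data of size $M$ with $0<|K|\le K_0$, the solution exists up to a time $t_*\le C\ln(1/|K|)$ at which $\sigma(t_*,0)\ge\epsilon_0$.
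\item There is $\epsilon_1>0$, depending only on $W_0$, such that every $C^2$ solution of \eqref{eqR}--\eqref{constr} on $\{t\ge0\}$ with $K\ne0$ satisfies
\[
\limsup_{t\to\infty}\big(\tM_2(t)+e^{-2t}m_1(t)\big)\ge\epsilon_1 .
\]
\end{enumerate}
\end{theorem}

By a \emph{twisted double cusp} we mean a solution of \eqref{eqR}--\eqref{constr}, with $K\ne0$, of the form
\[
R=e^{2t}R_*(x),\qquad\chi=\chi_*(x),\qquad a=3t+a_*(x),
\]
such that $\ln R_*-2|x|$, $a_*+2|x|$ and $\chi_*$ have finite limits as $x\to\pm\infty$. Its \emph{ends} are the points $\chi_*(\pm\infty)\in\Hy$. If we take $\Omega$ proportional to $e^{2t}$, the maps $(t,\theta)\mapsto(t+\tau,e^{2\tau}\theta)$ are homotheties of the universal cover. In the coordinates $t'=3t-2|x|$, $x'=3|x|-2t$, the metric at each end is asymptotic to $c\,e^{2t'}(-dt'^2+dx'^2+e^{2x'}g_T)$, with $c$ constant and $g_T$ flat. This is the flat cone over a hyperbolic cusp, exactly as for \eqref{background}.

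\begin{theorem}[Twisted double cusps]\label{th:twisted}\mbox{}
\begin{enumerate}
\item Any two points of $\Hy$ at distance $\ell>\sqrt3\,\pi$ are the ends of a twisted double cusp.
\item For every $M$ there are $\nu_0,K_0>0$ with the following property. If $0<\nu\le\nu_0$ and $0<|K|\le K_0$, there is a twisted double cusp with twist $K$, with the ends of $\chi_b$, and with $U|_{x=0}\simeq\nu$, that attracts all data of size $M$. That is, their solutions are defined for all $t\geq 0$ and, exponentially fast,
\[
\norm{\chi-\chi_*}_2+\norm{\chi_t}_1+\norm{e^{-2t}R-R_*}_{C^2}\to0,\qquad a-3t\to a_*\ \text{ locally uniformly}.
\]
\end{enumerate}
\end{theorem}

\subsection{Statements on the spacetimes and on the constraints.}

\begin{corollary}\label{cor:complete}
Consider a solution as in Theorem \ref{th:large} with $\mathcal N_k\le M$, as in Theorem \ref{th:stable}, or as in Theorem \ref{th:twisted}(2). If the constraints hold at $t=0$, then \eqref{metric} is a future causally geodesically complete vacuum metric. In the first two cases,
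\[
|\partial(a-a_b)|\le C\big(\tM_k(0)+m_k(0)+\mathcal N_k+|K|^2\big),
\]
and $\partial(a-a_b)\to0$ locally uniformly. In these cases $(a-a_b)(t,0)$ converges, unless $\nu=0$ and $K\ne0$, when it equals $-\frac12\ln(1+|K|^2t)+O(1)$.
\end{corollary}

The additive constant in $a_b$ is a free parameter of the double cusps. At the threshold, stability is thus understood modulo a logarithmic drift of this parameter.

The last statement shows that the theorems apply to solutions of the constraints.

\begin{proposition}\label{prop:data}
Give $R$ the data of $R_b$, and give $\chi$ any smooth data that agree with those of $\chi_b$ outside a compact set. For all small $K$ there are data for $a$ that solve the constraints, with $\mathcal N_k$ bounded independently of $K$. If $\chi$ has the data of $\chi_b$, then $\mathcal N_k=O(|K|^2)$.
\end{proposition}

We may take $\Omega=0$ at $t=0$. The twist then adds to the second fundamental form a mixed component of size $e^{-a}\sqrt{U/2}$. For the data above, $\sqrt U$ is $O(|K|)$ in every $\tH^i$. The destabilizing perturbations are therefore arbitrarily small in the weighted spaces. They are not compactly supported, because $K$ is constant in $x$.

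\section{Proof of the stability for large data without twist}\label{sec:large}

Unless we say otherwise, constants depend only on $k$ and $M$.

\subsection{Fermi coordinates and a forced wave map.}

Define coordinates $(s,y)$ on $\Hy$ by $q=e^s\tanh y$ and $e^{2W}=e^s/\cosh y$. The metric becomes $dy^2+\cosh^2y\,ds^2$. The background is $y=0$, $s_b=W_0\vartheta$, so $s_b'=j/w$ with $j:=2W_0$. Put
\[
\varphi=s-s_b,\qquad u=(\varphi,y),\qquad \M(t)=\norm{u}_k+\norm{u_t}_{k-1}.
\]
The change $u\mapsto(W-W_b,q)$ is a diffeomorphism of $\R^2$ that fixes $0$ and depends smoothly on the bounded parameter $s_b(x)$. Hence $\M\simeq\tM_k$ whenever one of them is bounded. Here and below we use the Moser estimates in $\tH^i$. They follow from the usual ones on unit intervals, where $w$ is comparable to a constant.

If $z=\sqrt w\,\psi$, then $\int w\psi_x^2=\int z_x^2+(1+w^{-2})z^2$. This gives the Hardy inequalities
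\begin{equation}\label{hardy}
\norm{\psi}_0\le\norm{\psi_x}_0,\qquad\norm{\sqrt w\,\psi}_{L^\infty}\le\norm{\psi_x}_0\qquad\text{if }\psi(\pm\infty)=0 .
\end{equation}

With $\lambda=\ln(R/R_b)$, equation \eqref{eqchi} reads
\begin{equation}\label{forced}
D_t\chi_t+2\chi_t-w^{-1}D_x(w\chi_x)=F:=-\lambda_t\chi_t+\lambda_x\chi_x-UN .
\end{equation}
For now we treat $\lambda$ and $U$ as given, and measure them by
\[
f(t)=\sum_{i\le k-1}\norm{w\,\partial_x^i(\lambda_t,\lambda_x,U)(t)}_{L^\infty}.
\]
In particular,
\begin{equation}\label{Fbound}
|F|\le Cfw^{-1}(1+|\chi_t|+|\chi_x|).
\end{equation}
The next proposition is the main goal of the section. We allow $f$ a small part that does not decay, because this is needed for the twist.

\begin{proposition}\label{prop:forced}
For every $M$ there are $\epsilon,C>0$ with the following property. Let $(u,u_t)\in C([0,T);\tH^k\times\tH^{k-1})$ solve \eqref{forced}, with $|W_0|\le M$, $\M(0)\le M$ and $f\le Me^{-t}+\epsilon$. Then, on $[0,T)$,
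\begin{gather}
\M\le C(e_{1/2}+e_{1/2}*f),\label{rough}\\
\M\le C\kappa\,\M(0)+C\kappa*(\M^2+f).\label{fine}
\end{gather}
\end{proposition}

We assume its hypotheses in the next two lemmas.

\subsection{The corrected energy.}

Let
\[
E=\frac12\int w\big(|\chi_t|^2+|\chi_x|^2-j^2w^{-2}\big)dx .
\]
The term linear in $u$ is $j\int\varphi_x\,dx=0$. Therefore, with no smallness assumption,
\[
2E=\mathcal T+\mathcal Y+\mathcal X,\qquad \mathcal T=\int w|\chi_t|^2,\quad\mathcal Y=\int w(y_x^2+\sinh^2y\,s_x^2),\quad\mathcal X=\int w\varphi_x^2 .
\]
By \eqref{hardy}, $\norm{u}_1+\norm{u_t}_0+\norm{\sqrt w\,u}_{L^\infty}\le CE^{1/2}$.

\begin{lemma}[Decay of the energy]\label{lem:energy}
There are $\delta\in(0,\frac12]$ and $C$ such that, if $\epsilon$ is small enough,
\[
E^{1/2}\le CG,\qquad\text{where}\quad G:=e_\delta+e_\delta*f\le C(e_\delta+\epsilon).
\]
\end{lemma}

\begin{proof}
By \eqref{forced} and \eqref{Fbound},
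\[
\dot E=-2\mathcal T+\int w\langle F,\chi_t\rangle\le Cf(1+E).
\]
Hence $E\le L$ for $t\le1/\epsilon$, where $L\ge1$ depends only on $M$. We work on an initial interval where $E\le2L$. There $u$ is bounded and $\norm{F}_0\le Cf$. In components, \eqref{forced} is
\begin{gather}
y_{tt}+2y_t-w^{-1}(wy_x)_x=\sinh y\cosh y\,(s_t^2-s_x^2)+F^y,\label{eqy}\\
(\partial_t+2)(\cosh^2y\,s_t)-w^{-1}(w\cosh^2y\,s_x)_x=\cosh^2y\,F^s.\label{eqs}
\end{gather}
Let $I_1=\int wyy_t$ and $I_2=\int w\cosh^2y\,\varphi\varphi_t$. Both are bounded by $CE$. Using \eqref{hardy} and $y\sinh y\cosh y\ge\sinh^2y$, we get
\[
\dot I_1=\int w\big(y_t^2-2yy_t-y_x^2+y\sinh y\cosh y\,(s_t^2-s_x^2)+yF^y\big)\le C\mathcal T-\tfrac12\mathcal Y+CfE^{1/2}.
\]
Next, $\int ws_x\varphi_x=\mathcal X$ and $|\int w\sinh^2y\,s_x\varphi_x|\le C(\mathcal Y\mathcal X)^{1/2}$. Therefore
\[
\dot I_2=\int w\cosh^2y\,\big(\varphi_t^2-2\varphi\varphi_t-s_x\varphi_x+\varphi F^s\big)\le C(\mathcal T+\mathcal Y)-\tfrac12\mathcal X+CfE^{1/2}.
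\]
For small $\eta>0$, the quantity $\mathcal E=E+\eta I_1+\eta^2I_2$ thus satisfies
\[
\mathcal E\simeq E,\qquad\dot{\mathcal E}\le-2\delta\mathcal E+Cf\mathcal E^{1/2},
\]
with $\eta$, $\delta$ and $C$ independent of $\epsilon$. Integration gives $E^{1/2}\le CG$. If $\epsilon$ is small, this bound is at most $1$ for $t\ge1/\epsilon$. So $E\le L$ on the whole interval considered, which by continuity is $[0,T)$.
\end{proof}

\subsection{A pointwise estimate along the characteristics.}

\begin{lemma}\label{lem:pointwise}
We have $\sqrt w\,(|u|+|\partial u|)\le CG$.
\end{lemma}

\begin{proof}
Only $\partial u$ remains to be estimated. Let
\[
V_\pm=\chi_\pm\mp\frac jw\partial_s=y_\pm\partial_y+\varphi_\pm\partial_s,\qquad v_\pm=\sqrt w\,|V_\pm|,\qquad B_\pm=\partial_\pm\ln R_b\in(0,4).
\]
Then $\norm{v_\pm}_{L^2}\le CG$, and \eqref{forced} becomes
\[
D_\mp V_\pm=-\tfrac12(B_-V_++B_+V_-)\mp\frac jwD_\mp\partial_s+F .
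\]
There is no term quadratic in $V_\pm$, since $|D_\mp\partial_s|=|\sinh y|\,|\chi_\mp|$. Multiplication by $\sqrt{R_b}=e^t\sqrt w$ absorbs the term $B_\mp V_\pm$. Since $y$ and $f$ are bounded, we obtain
\begin{equation}\label{transport}
|\partial_\mp(e^tv_\pm)|\le Ce^t\big(v_\mp+w^{-1}v_\pm+w^{-1/2}(G+f)\big).
\end{equation}
We shall use that $e^{\delta t}G(t)$ is non-decreasing.

Fix a ray $x=x_0-t$ and times $t_0<t_1\le t_0+1$. We first bound the integral of $v_-$ along this ray. By \eqref{transport}, $\norm{\partial_+v_-}_{L^2}\le C(G+f)$. For $t\in[t_0,t_1]$,
\[
v_-(t,x_0-t)\le v_-(t_0,x_0-2t+t_0)+\int_{t_0}^{t_1}|\partial_+v_-|(\tau,x_0-2t+\tau)\,d\tau .
\]
Integrating in $t$ and using Cauchy--Schwarz,
\begin{equation}\label{flux}
\int_{t_0}^{t_1}v_-(t,x_0-t)\,dt\le CG(t_0)+C\int_{t_0}^{t_1}(G+f)\,d\tau\le CG(t_1).
\end{equation}
Now integrate the inequality \eqref{transport} for $v_+$ along the same ray. The integral of $w^{-1}$ along it is at most $\pi/2$. Gronwall's lemma, and \eqref{flux} summed over unit intervals, give
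\[
e^tv_+(t,x_0-t)\le Cv_+(0,x_0)+C\int_0^te^\tau\big(v_-(\tau,x_0-\tau)+G+f\big)d\tau\le Ce^tG(t).
\]
The argument for $v_-$ is symmetric.
\end{proof}

\subsection{Higher order estimates and the optimal rate.}

\begin{proof}[Proof of Proposition \ref{prop:forced}]
Let $\mathcal P=\partial_t^2+2\partial_t-w^{-1}\partial_xw\partial_x$. Equations \eqref{eqy}--\eqref{eqs} can be written as
\begin{equation}\label{semilinear}
\mathcal Py+j^2w^{-2}y=Q^y+F^y,\qquad\mathcal P\varphi=Q^s+F^s,
\end{equation}
where
\begin{align*}
Q^y&=\sinh y\cosh y\,(\varphi_t^2-\varphi_x^2-2jw^{-1}\varphi_x)-j^2w^{-2}(\sinh y\cosh y-y),\\
Q^s&=-2\tanh y\,(y_t\varphi_t-y_x\varphi_x-jw^{-1}y_x).
\end{align*}
The substitution $z=e^t\sqrt w\,u$ turns the linear operators in \eqref{semilinear} into $\partial_t^2+\mathcal L$. Here $\mathcal L=-\partial_x^2+(1+j^2)w^{-2}$ for $y$, and $\mathcal L=-\partial_x^2+w^{-2}$ for $\varphi$. In both cases $\mathcal L\ge0$ and $\norm{(1+\mathcal L)^{i/2}z}_{L^2}\simeq\norm{z}_{H^i}$. By the spectral theorem, the propagator for $z$ has norm at most $C(1+t)$ on $H^i\times H^{i-1}$. So the propagator for $u$ has norm at most $C\kappa(t)$ on $\tH^i\times\tH^{i-1}$, for $1\le i\le k$.

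By Lemma \ref{lem:pointwise}, $(u,\partial u)$ is bounded. Since $Q$ vanishes to second order at $(u,\partial u)=0$, the Moser estimates give
\[
\norm{Q}_{k-1}\le C\norm{(u,\partial u)}_{L^\infty}\M,\qquad\norm{F}_{k-1}\le Cf(1+\M).
\]
By Duhamel's formula,
\begin{equation}\label{duhamel}
\M\le C\kappa\,\M(0)+C\kappa*(h\M+f),\qquad h:=\norm{(u,\partial u)}_{L^\infty}+f\le C(e_\delta+\epsilon).
\end{equation}
Now $\kappa\le Ce_{3/4}$, and $\int_\tau^th\le C+C\epsilon(t-\tau)$. For small $\epsilon$, Gronwall's lemma gives \eqref{rough}. In particular $\M$ is bounded, so $h\M\le C(\M^2+f)$, and \eqref{duhamel} gives \eqref{fine}.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $X,h,f_0\ge0$ be locally bounded, and let $\Gamma=A\kappa+\kappa*f_0$ with $A\ge0$. If $X\le C_0(\Gamma+\kappa*(hX))$ and $\int(1+t)h\,dt\le C_0$, then $X\le C\Gamma$, with $C$ depending only on $C_0$.
\end{lemma}

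\begin{proof}
We may assume $A>0$. For $0\le\tau'\le\tau\le t$ we have $\kappa(t-\tau)\kappa(\tau-\tau')\le(1+\tau)\kappa(t-\tau')$. Hence $\kappa(t-\tau)\Gamma(\tau)\le(1+\tau)\Gamma(t)$. Apply Gronwall's lemma to $X/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
Here $U=0$ and $R=R^{\rm free}$. D'Alembert's formula gives $m_k(t)\le C(1+t)m_k(0)$, so $f\le C\kappa_2\,m_k(0)$. The semilinear system \eqref{semilinear} is locally well posed in $\tH^k\times\tH^{k-1}$, and solutions continue while $\M$ is bounded. They are $C^2$, and $C^2$ solutions are unique by finite speed of propagation. By \eqref{rough}, the solution is global and $\M\le Ce_{1/2}$. Apply Lemma \ref{lem:gronwall} to \eqref{fine}, with $h=\M$. Since $\kappa*\kappa_2\le C\kappa$, we obtain \eqref{mainest}.

For the optimality, take $R=R_b$ and $y=0$. Then $z=e^t\sqrt w\,\varphi$ solves the linear equation $\Box z+w^{-2}z=0$. Take $z(0)=0$, and let $z_t(0)$ be a small multiple of $\psi((x-x_0)/L)$, with $0\neq\psi\in C_c^\infty$. Fix $t$. As $x_0\to\infty$ the potential disappears. Letting then $L\to\infty$, we find $\norm{z(t)}_{L^2}/\norm{z_t(0)}_{H^{k-1}}\to t$. So the supremum of $\tM_k(t)/\tM_k(0)$ over these data is at least $C^{-1}te^{-t}$.
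\end{proof}

\section{Proof of the stability threshold}\label{sec:threshold}

\subsection{Control of the solution by the amplitude of the twist.}

Define
\[
r=e^{-2t}(R-R_b),\qquad\beta=2(\rho-\rho_b),\qquad\hat\beta=\beta-\beta(t,0),\qquad\mu(t)=|K|^2e^{\nu t+\beta(t,0)} .
\]
Then $\lambda=\ln(1+r/w)$ and $a=a_b+\frac12\beta-\frac14\lambda$. Data of size $M$ have $\mu(0)\simeq|K|^2$ and $\norm{\beta_\pm(0)}_{k-1}\le C$. With $n=(7+W_0^2)/2\ge7/2$, we have
\begin{equation}\label{Uformula}
U=\tfrac12\,\mu\,w^{-n}e^{\hat\beta}(1+r/w)^{-7/2}\,\Phi_{\hat K}(\chi).
\end{equation}
The evolution equations are \eqref{semilinear} together with
\begin{equation}\label{system}
(\partial_t+2)^2r-r_{xx}=(w+r)U,\qquad\partial_\mp\beta_\pm=S,\qquad\dot\mu=\big(\nu+\tfrac12(\beta_++\beta_-)(t,0)\big)\mu,
\end{equation}
where
\[
S=-\tfrac12\big(y_t^2-y_x^2+\cosh^2y\,(\varphi_t^2-\varphi_x^2-2jw^{-1}\varphi_x)-j^2w^{-2}\sinh^2y\big)-\tfrac52U .
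\]
This is an autonomous semilinear system. Its nonlinearities are Lipschitz on bounded sets of
\[
(u,u_t)\in\tH^k\times\tH^{k-1},\qquad(r,r_t)\in C_0^k\times C_0^{k-1},\qquad\beta_\pm\in\tH^{k-1},\qquad\mu\in\R,
\]
provided $1+r/w$ stays away from $0$. This proviso is automatic, because $\Box R\ge0$ gives $R\ge R^{\rm free}\ge R_b/M$. So solutions exist locally, and continue while these norms are bounded.

We also need a weaker norm, in which outgoing waves of $\beta$ decay. Let $Z=(u,u_t,r,r_t,\beta_+,\beta_-)$ and
\[
\norm{Z}=\norm{u}_2+\norm{u_t}_1+\norm{r}_{C^2}+\norm{r_t}_{C^1}+\norm{e^x\beta_+}_{L^\infty}+\norm{e^{-x}\beta_-}_{L^\infty}.
\]
Let $\mathcal B$ be the corresponding Banach space, with $(r,r_t)\in C_0^2\times C_0^1$ and $e^{\pm x}\beta_\pm\in C_0^0$.

\begin{proposition}\label{prop:control}
There are $\epsilon_2,C>0$ with the following property. Suppose that the data have size $M$, and that $\mu\le\epsilon^2$ on an interval of existence $[0,T)$, where $0<\epsilon\le\epsilon_2$. Then \eqref{rough} and \eqref{fine} hold on $[0,T)$, and
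\begin{gather}
\sum_{i\le k-1}|\partial_x^iU|\le C\mu w^{-3},\qquad U(t,0)\ge C^{-1}\mu,\label{c1}\\
e^{-2t}m_k\le C(\kappa_2\,m_k(0)+\kappa_2*\mu),\qquad f\le C(e^{-2t}m_k+\mu),\label{c2}\\
|\beta_\pm|\le C(e^{-|x\pm t|/2}+\epsilon),\qquad|\hat\beta|\le C+|x|,\label{c3}\\
\M+\norm{Z}\le C(e_{1/2}+e_{1/2}*\mu).\label{c4}
\end{gather}
If $T<\infty$, the solution extends beyond $T$.
\end{proposition}

\begin{proof}
We argue by continuity, assuming
\begin{equation}\label{boot}
\sum_{i\le k-1}|\partial_x^iU|\le\epsilon w^{-2}.
\end{equation}
By \eqref{Uformula}, this holds at $t=0$ with $C\epsilon^2$ in place of $\epsilon$. D'Alembert's formula gives
\begin{equation}\label{dalembert}
e^{-2t}m_k\le C\kappa_2\,m_k(0)+C\kappa_2*\norm{(w+r)U}_{C^{k-1}}.
\end{equation}
The last norm is at most $C\epsilon(1+e^{-2t}m_k)$. So, for small $\epsilon$, we get $e^{-2t}m_k\le C(e^{-t}+\epsilon)$, and then $f\le C(e^{-t}+\epsilon)$. Proposition \ref{prop:forced} applies with a larger $M$, and gives $\M\le C(e_{1/2}+\epsilon)$.

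For $i\le k-2$, Sobolev embedding gives $|\partial_x^i(u,\partial u)|\le Cw^{-1/2}\M$. Therefore
\begin{equation}\label{Sbound}
|\partial_x^iS|\le Cw^{-1}(\M+f)\le Cw^{-1}(e_{1/2}+\epsilon).
\end{equation}
We insert this in
\begin{equation}\label{betaformula}
\beta_\pm(t,x)=\beta_\pm(0,x\pm t)+\int_0^tS(\tau,x\pm(t-\tau))\,d\tau ,
\end{equation}
and use $\tau+|x\pm(t-\tau)|\ge|x\pm t|$. The result is
\[
|\partial_x^i\beta_\pm|\le C(e^{-|x\pm t|/2}+\epsilon),\qquad i\le k-2 .
\]
Integrating in $x$, we get $|\hat\beta|\le C+C\epsilon|x|$. This proves \eqref{c3} for small $\epsilon$. Since $e^{|x|}w^{-n}\le Cw^{-3}$, formula \eqref{Uformula} now gives \eqref{c1}. As $\mu\le\epsilon^2$, this improves \eqref{boot}, which therefore holds on all of $[0,T)$.

Inserting \eqref{c1} in \eqref{dalembert} gives \eqref{c2}. With \eqref{rough}, this proves \eqref{c4} for $\M$ and for $(r,r_t)$. The remaining components satisfy $\norm{e^{\pm x}\beta_\pm}_{L^\infty}\le Ce_1+Ce_1*(\M+f)$, by \eqref{Sbound} and \eqref{betaformula}. This completes \eqref{c4}. Finally, $S$ is bounded in $\tH^{k-1}$. So $\norm{\beta_\pm}_{k-1}$ is bounded on bounded intervals, and the solution continues.
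\end{proof}

For $K\ne0$, the last equation in \eqref{system} and \eqref{c3} imply
\begin{equation}\label{growth}
\Big|\ln\frac{\mu(t)}{\mu(\tau)}-\nu(t-\tau)\Big|\le C+C\epsilon(t-\tau),\qquad0\le\tau\le t<T .
\end{equation}

\subsection{Stability and instability away from the threshold.}

In this subsection, constants may also depend on $W_0$. We fix $\epsilon\le\epsilon_2$ so small that $C\epsilon\le|\nu|/2$ in \eqref{growth}.

\begin{proof}[Proof of Theorem \ref{th:stable} for $\nu<0$]
As long as $\mu\le\epsilon^2$, \eqref{growth} gives $\mu\le C|K|^2e^{\nu t/2}$. For small $K_0$, therefore, $\mu$ never reaches $\epsilon^2$ and the solution is global. By \eqref{c4}, $\M$ and $\norm{Z}$ decay exponentially. Since $|\beta_t(t,0)|\le\norm{Z}$, the function $\beta(t,0)$ is bounded by $C$ and converges. Hence $\mu\simeq\mu_K$, and \eqref{c1} gives \eqref{Uest}. Lemma \ref{lem:gronwall} applied to \eqref{fine} with $h=\M$, together with \eqref{c2}, gives \eqref{twistest}.
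\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unstable}]
(1) As long as $\mu\le\epsilon^2$, the solution continues and
\[
C^{-1}|K|^2e^{\nu t/2}\le\mu\le C|K|^2e^{2\nu t}.
\]
So, for small $K_0$, $\mu$ reaches $\epsilon^2$ at a time $t_*\simeq\ln(1/|K|)$. At the point $(t_*,0)$ we have $U\ge\epsilon^2/C$. We also have $|A_\pm-2|\le C(e^{-t_*}+\epsilon)\le1$ there, if $\epsilon$ and $K_0$ are small. Thus $\sigma(t_*,0)\ge\epsilon^2/(9C)$.

(2) Suppose that $\tM_2+e^{-2t}m_1\le\epsilon_1$ for $t\ge t_0$. Choose $x_0>0$ and $\epsilon_1$ small, depending only on $W_0$. Then, in the strip $|x|\le x_0$, $t\ge t_0$, the map $\chi$ is bounded and
\[
w+r\ge\tfrac12,\qquad1\le A_\pm\le3,\qquad|\chi_\pm|^2/A_\pm^2\ge W_0^2-\nu/2 .
\]
In particular $0<\sigma\le U$. Integrate the equation for $r$ in \eqref{system} over $[t_0,t_0+T]\times[-x_0,x_0]$. Since $r$ and $\partial r$ are $O(\epsilon_1)$, we get
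\begin{equation}\label{sigmaint}
\int_{t_0}^{t_0+T}\!\!\int_{-x_0}^{x_0}\sigma\,dx\,dt\le C\epsilon_1(1+T).
\end{equation}
On the other hand, \eqref{sigma} gives $\partial_t\ln(\sigma/\Phi_K(\chi))\ge\nu/4-3\sigma$. Therefore
\[
\int_{-x_0}^{x_0}\ln\sigma(t_0+T,x)\,dx\ge\big(\tfrac12x_0\nu-C\epsilon_1\big)T-C',
\]
with $C'$ independent of $T$. If $\epsilon_1$ is small, Jensen's inequality shows that $\int_{-x_0}^{x_0}\sigma\,dx$ grows exponentially. This contradicts \eqref{sigmaint}.
\end{proof}

\subsection{A logistic equation near the threshold.}

Now let $|\nu|\le1$ and $K\ne0$. Constants are again uniform in $W_0$ and $\hat K$. Put
\[
\phi(x)=\tfrac12\Phi_{\hat K}(\chi_b(x)),\qquad U_0=w^{-n}\phi,\qquad N_b=N(\chi_b).
\]
Linearizing the equations for $Z$ at $Z=0$, $\mu=0$, we find
\begin{equation}\label{linear}
\begin{aligned}
(\partial_t+2)^2r-r_{xx}&=\mu wU_0,&\qquad\mathcal P\varphi&=jw^{-1}(r/w)_x-\mu U_0N_b^s,\\
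\mathcal Py+j^2w^{-2}y&=-\mu U_0N_b^y,&\qquad\partial_\mp\beta_\pm&=jw^{-1}\varphi_x-\tfrac52\mu U_0 .
\end{aligned}
\end{equation}
Write this as $\dot Z=\mathsf LZ+\mu Y$, with $Y\in\mathcal B$. The operator $\mathsf L$ is triangular, with bounded off-diagonal entries. Its diagonal blocks for $r$, $u$ and $\beta_\pm$ generate semigroups with norms at most $C\kappa_2$, $C\kappa$ and $e^{-t}$. Hence $\mathsf L$ generates a strongly continuous semigroup on $\mathcal B$, and
\[
\norm{e^{t\mathsf L}}\le Ce^{-t/2}.
\]
The full equations, understood through Duhamel's formula, are
\begin{equation}\label{abstract}
\dot Z=\mathsf LZ+\mu Y+\mathcal R(Z,\mu),\qquad\frac{d}{dt}\ln\mu=\nu+\mathfrak l(Z),\qquad\mathfrak l(Z):=\tfrac12(\beta_++\beta_-)|_{x=0}.
\end{equation}

\begin{lemma}\label{lem:remainder}
Let $(Z,\mu)$, $(Z_1,\mu_1)$ and $(Z_2,\mu_2)$ be values taken by solutions as in Proposition \ref{prop:control}, with the same $W_0$ and $\hat K$. Let $\Delta$ denote the difference between the last two. Then
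\[
\norm{\mathcal R(Z,\mu)}\le C(\norm{Z}+\mu)\norm{Z},\qquad
\norm{\Delta\mathcal R}\le C\max_i(\norm{Z_i}+\mu_i)\,(\norm{\Delta Z}+|\Delta\mu|).
\]
\end{lemma}

\begin{proof}
Write $\mathcal R=\mathcal R_1(Z)+\mu\mathcal R_2(Z)$, where $\mu\mathcal R_2$ collects the terms that come from $U$. The entries of $\mathcal R_1$ are formed by $Q$, by $-\lambda_tu_t+\lambda_xu_x$, by $jw^{-1}(\lambda-r/w)_x$, and by the nonlinear part of $S+\frac52U$. They vanish to second order at $Z=0$. The first three are estimated in the algebra $\tH^1$. The last one decays like $w^{-1}$, which absorbs the weights $e^{\pm x}$. Hence $\norm{\Delta\mathcal R_1}\le C\max_i\norm{Z_i}\,\norm{\Delta Z}$.

Since $\mathcal R_2(0)=0$, it remains to show that $\mathcal R_2$ is Lipschitz on the values considered, together with $Z=0$. From $\hat\beta=\frac12\int_0^x(\beta_+-\beta_-)$ we get $|\Delta\hat\beta|+|\Delta\hat\beta_x|\le Ce^{|x|}\norm{\Delta Z}$. With \eqref{c3}, this gives
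\[
|\Delta e^{\hat\beta}|+|\partial_x\Delta e^{\hat\beta}|\le Cw\norm{\Delta Z}.
\]
By \eqref{Uformula}, $\Delta(U/\mu)$ and its $x$-derivative are bounded by $Cw^{-2}\norm{\Delta Z}$. This suffices for each entry of $\mathcal R_2$.
\end{proof}

We remove the linear term $\mathfrak l(Z)$ from \eqref{abstract}. Define
\[
\Lambda Z=\int_0^\infty\mathfrak l(e^{\tau\mathsf L}Z)\,d\tau,\qquad\hat\mu=\mu e^{\Lambda Z},\qquad c=-\Lambda Y .
\]
The functional $\Lambda$ is bounded, and $\frac d{dt}\Lambda e^{t\mathsf L}=-\mathfrak l\circ e^{t\mathsf L}$. Applying $\Lambda$ to Duhamel's formula, we obtain
\begin{equation}\label{normalform}
\frac d{dt}\ln\hat\mu=\nu-c\mu+\Lambda\mathcal R .
\end{equation}
Everything now depends on the sign of $c$.

\begin{lemma}\label{lem:c}
The number $c$ depends continuously on $(W_0,\hat K)$. For $\nu=0$,
\[
c=\frac4\pi\int_\R w^{-4}\phi\,dx>0 .
\]
\end{lemma}

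\begin{proof}
The element $Z_\circ=\int_0^\infty e^{\tau\mathsf L}Y\,d\tau$ of $\mathcal B$ is a stationary solution of \eqref{linear} with $\mu=1$, and $c=-\mathfrak l(Z_\circ)$. In this proof $r$, $\varphi$ and $\beta_\pm$ denote its components. Since $\beta_\pm(\pm\infty)=0$, integrating their equations over half-lines gives
\[
-2c=\int\big(jw^{-1}\varphi'-\tfrac52w^{-n}\phi\big)dx .
\]
Let $\Theta=jw\varphi'+j^2r/w$. Since $\phi'=jw^{-1}\phi N_b^s$, the equations for $r$ and $\varphi$ give
\[
4r-r''=w^{1-n}\phi,\qquad\Theta'=w^{2-n}\phi' .
\]
We test them against
\[
\psi_1=\frac{\sin\vartheta}2-\frac\vartheta\pi,\qquad\psi_2=\frac{\cos\vartheta}8-\frac1{2\pi}\Big(\frac{\pi/2-\vartheta\sin\vartheta}{\cos\vartheta}-1\Big).
\]
These functions and their derivatives are $O(w^{-1})$. Using $\partial_x=2\cos\vartheta\,\partial_\vartheta$, one checks that
\[
\psi_1'=w^{-2}-\tfrac2\pi w^{-1},\qquad4\psi_2-\psi_2''=\psi_1'/w .
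\]
Since $\int\varphi'=0$, integration by parts gives
\[
\int jw^{-1}\varphi'=\int jw\varphi'\psi_1'=\int(\Theta-j^2r/w)\psi_1'=\int\phi\,\big[(w^{2-n}\psi_1)'-j^2w^{1-n}\psi_2\big].
\]
Therefore
\[
-2c=\int\phi\,\big[(w^{2-n}\psi_1)'-j^2w^{1-n}\psi_2-\tfrac52w^{-n}\big]dx,
\]
which is continuous in the parameters. For $\nu=0$ we have $n=5$ and $j^2=12$, and
\begin{align*}
(w^{-3}\psi_1)'&=w^{-3}\big(4\cos^2\vartheta-3+\tfrac6\pi\vartheta\sin\vartheta-\tfrac2\pi\cos\vartheta\big),\\
12w^{-4}\psi_2&=w^{-3}\big(\tfrac32\cos^2\vartheta-3+\tfrac6\pi\vartheta\sin\vartheta+\tfrac6\pi\cos\vartheta\big).
\end{align*}
So the last bracket equals $-\frac8\pi w^{-4}$.
\end{proof}

\begin{proposition}\label{prop:logistic}
For every $M$ there are $\nu_0,K_0>0$ with the following property. If $0\le\nu\le\nu_0$ and $0<|K|\le K_0$, then all data of size $M$ have a global solution, and
\begin{equation}\label{logistic}
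\frac1{\mu(t)}\simeq\frac{e^{-\nu t}}{|K|^2}+\int_0^te^{-\nu\tau}d\tau,\qquad\M+\norm{Z}\le C(e_{1/2}+\mu).
\end{equation}
\end{proposition}

\begin{proof}
Work on an initial interval where $\mu\le\epsilon^2$, with $\epsilon$ and $\nu_0$ small. By Lemma \ref{lem:c}, $c\simeq1$. By \eqref{growth}, $\mu(\tau)\le Ce^{(t-\tau)/4}\mu(t)$ for $\tau\le t$. So \eqref{c4} gives the second estimate in \eqref{logistic}.

By Lemma \ref{lem:remainder}, we can then write $\Lambda\mathcal R=h_1+h_2$, with $|h_1|\le Ce_{1/2}$ and $|h_2|\le C\mu^2$. Let $\tilde\mu=\hat\mu\exp(-\int_0^th_1)$, so that $\tilde\mu\simeq\mu$. Equation \eqref{normalform} becomes
\[
\frac d{dt}\frac1{\tilde\mu}=-\frac\nu{\tilde\mu}+\frac{c\mu-h_2}{\tilde\mu}.
\]
For small $\epsilon$, the last term is $\simeq1$. Integration gives the first estimate in \eqref{logistic}. It implies $\mu\le C\max(|K|^2,\nu)$. If $K_0$ and $\nu_0$ are small, $\mu$ never reaches $\epsilon^2$, and the solution is global.
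\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable} for $\nu=0$]
We may assume $K\neq 0$. By \eqref{logistic}, $\mu\simeq\mu_K$, and \eqref{c1} gives \eqref{Uest}. Also $\M^2\le Ce_{1/2}\M+C\mu$. Apply Lemma \ref{lem:gronwall} to \eqref{fine}, with $h=e_{1/2}$ and $f_0=f+\mu$. Together with \eqref{c2}, this gives \eqref{twistest}.
\end{proof}

\section{Proof of the existence and the stability of twisted double cusps}\label{sec:twisted}

\subsection{A family of polarized solutions.}

\begin{proof}[Proof of Theorem \ref{th:twisted}(1)]
Take $K=(0,1)$ and $y=0$, so that $\Phi_K=e^s$ and $N=\partial_s$. Write $p=\sqrt{3+2\sigma}$, and consider the system
\begin{equation}\label{ode}
\alpha'=2(1-\sigma)\cos\alpha,\qquad\sigma'=2\sigma p\,(\cos\alpha-p\sin\alpha),\qquad|\alpha|<\pi/2,\quad\sigma>0 .
\end{equation}
Given a solution, define $R_*$, $s$ and $a_*$ by
\[
(\ln R_*)'=2\sin\alpha,\qquad s'=2p\cos\alpha,\qquad\tfrac12e^{2a_*+s}R_*^{-3}=U:=4\sigma\cos^2\alpha .
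\]
Then $A_\pm=2(1\pm\sin\alpha)$ and $U=\sigma A_+A_-$. Differentiating, we find
\[
4-R_*''/R_*=U,\qquad s''+2\sin\alpha\,s'=U .
\]
These are \eqref{eqR} and \eqref{eqchi}. Moreover,
\[
\partial_\pm(\ln\sigma-s)=\mp2p^2\sin\alpha=\frac{s'^2}{2A_\pm}-A_\pm\big(\tfrac32+\sigma\big).
\]
So the constraints hold by \eqref{sigma}. Since $R_\pm>0$, equation \eqref{eqrho} follows from \eqref{bianchi}.

Given $\sigma_0\in(0,1)$, solve \eqref{ode} with $\sigma(0)=\sigma_0$ and $p\tan\alpha=1$ at $x=0$. The sign of $\sigma'$ is that of $1-p\tan\alpha$. While $\sigma<1$, this function has a negative derivative at each of its zeros, because there $p'=0$ and $\alpha'>0$. So it has the sign of $-x$, and $\sigma\le\sigma_0$ for all $x\in\R$. It follows that $\alpha\to\pm\pi/2$ and $\sigma\to0$, exponentially fast, as $x\to\pm\infty$. Hence $(\ln R_*)'\to\pm2$, $s'\to0$ and $(\ln U)'\to\mp10$, and therefore $a_*'\to\mp2$, all exponentially fast. We have constructed a twisted double cusp. Its ends are at distance
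\[
\ell(\sigma_0)=\int_\R2p\cos\alpha\,dx=\int_{-\pi/2}^{\pi/2}\frac{\sqrt{3+2\sigma}}{1-\sigma}\,d\alpha .
\]
By the second expression, $\ell(\sigma_0)$ is continuous and tends to $\sqrt3\,\pi$ as $\sigma_0\to0$. As $\sigma_0\to1$, the initial point tends to the equilibrium $(\arctan(1/\sqrt5),1)$ of \eqref{ode}, so the first expression tends to infinity. Thus every $\ell>\sqrt3\,\pi$ is attained. An isometry of $\Hy$ moves the ends to the prescribed points.
\end{proof}

\subsection{The exchange of stability.}

\begin{proof}[Proof of Theorem \ref{th:twisted}(2)]
By Proposition \ref{prop:logistic}, each solution is global and eventually satisfies $\mu\simeq\nu$ and $\norm{Z}\le C\nu$. We compare two such solutions, or time translates of them. Let
\[
d=\Delta\ln\hat\mu,\qquad\zeta=\sup_{\tau\ge0}e^{\tau/2}\norm{e^{\tau\mathsf L}\Delta Z}\simeq\norm{\Delta Z}.
\]
By the mean value theorem, $\Delta\mu=\bar\mu\,(d-\Lambda\Delta Z)$ with $\bar\mu\simeq\nu$. Lemma \ref{lem:remainder} then gives $\norm{\Delta\mathcal R}\le C\nu(\zeta+\nu|d|)$. If $\nu_0$ is small, \eqref{abstract} and \eqref{normalform} yield, for the upper right derivatives,
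\begin{align*}
\frac{d^+}{dt}\zeta&\le-\tfrac12\zeta+C(|\Delta\mu|+\norm{\Delta\mathcal R})\le-\tfrac14\zeta+C_1\nu|d|,\\
\frac{d^+}{dt}|d|&\le-c\bar\mu|d|+C\nu\zeta+C\nu^2|d|\le-c_1\nu|d|+C_1\nu\zeta .
\end{align*}
Here $c_1,C_1>0$ are independent of $\nu$. Decreasing $\nu_0$ again, we see that $|d|+\frac{c_1}{2C_1}\zeta$ decays at least like $e^{-c_1\nu t/2}$.

Apply this to a solution and its translates by times in $[0,1]$. It follows that $(Z,\mu)$ converges exponentially fast to a stationary solution of \eqref{abstract} with $\mu\simeq\nu$. Applying it to two different solutions shows that the limit does not depend on the data. This gives the stated convergence. It remains to check that the limit is a twisted double cusp.

The limit solves a system of ordinary differential equations, so it is smooth. Since $u\in\tH^2$ and $r$ is bounded, $\chi_*$ has the ends of $\chi_b$, and $\ln R_*-2|x|$ has finite limits. Stationarity gives $(\beta_++\beta_-)'=0$ and $\mathfrak l(Z)=-\nu$. Hence
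\[
\beta_t=-\nu,\qquad\beta_x=\pm(\nu+\beta_\pm).
\]
As $\beta_\pm=O(e^{-|x|})$ for $x\to\pm\infty$, the function $\hat\beta-\nu|x|$ has finite limits. Now $a_b=(3+\frac\nu2)t-(1+\frac\nu4)\ln w$. So $a=3t+a_*(x)$, and $a_*+2|x|$ has finite limits.

Finally, $e^{-2t}\mathcal C_\pm$ depends only on $x$, and $\partial_\mp\mathcal C_\pm=0$. So $\mathcal C_\pm$ is a constant multiple of $e^{2(t\pm x)}$. Subtracting the constraints of the background, we see that $e^{-2t}\mathcal C_\pm=o(w)$ as $x\to\pm\infty$. Therefore $\mathcal C_\pm=0$.
\end{proof}

\section{Geodesic completeness and solutions of the constraints}\label{sec:spacetime}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
In all three cases, Proposition \ref{prop:control} applies with $T=\infty$. We may take $\epsilon$ as small as we like, by decreasing $K_0$ and $\nu_0$. Recall that $a-a_b=\frac12\beta-\frac14\lambda$. In the first two cases, the bound on $\partial(a-a_b)$ follows from \eqref{c2}, \eqref{Sbound} and \eqref{betaformula}, together with \eqref{mainest} or \eqref{twistest}. Its decay follows from $\norm{Z}\to0$. If $K=0$ or $\nu<0$, then $\norm{Z}$ decays exponentially and $\beta(t,0)$ converges. If $\nu=0$ and $K\ne0$, then $e^{\beta(t,0)}=\mu/|K|^2\simeq(1+|K|^2t)^{-1}$.

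The metric is vacuum by \eqref{bianchi}. Consider a future-directed causal geodesic, parametrized by $t$. Along it $|dx/dt|\le1$, so $da_b/dt\ge1$. The functions $t\pm x$ are non-decreasing, and $d\beta=\frac12\beta_+d(t+x)+\frac12\beta_-d(t-x)$. Since $\lambda$ is bounded, \eqref{c3} gives
\begin{equation}\label{agrowth}
a(t)-a(\tau)\ge\tfrac12(t-\tau)-C,\qquad\tau\le t .
\end{equation}
Let $-m^2$ be the squared norm of the affine velocity, let $P_I$ be its conserved torus momenta, and let $p_x$ be its $x$-momentum. With $t$ as parameter, the geodesic is an orbit of the Hamiltonian
\[
\mathcal H=\sqrt{(p_x-P_I\Omega^I)^2+\Pi},\qquad\Pi=e^{2a}\big(m^2+R^{-1}\Phi_P(\chi)\big).
\]
The affine parameter increases at the rate $e^{2a}/\mathcal H$. The quantities $a_t$, $R_t/R$, $|\chi_t|$, $U$ and $R^{-1}\Phi_P(\chi)$ are bounded. Therefore, with constants that now depend on the geodesic,
\[
|\partial_t\Pi|\le C\Pi,\qquad\Pi\le Ce^{2a},\qquad|P_I\Omega^I_t|\le e^{2a}R^{-2}\sqrt{\Phi_P\Phi_K}\le\sqrt{2U\Pi}.
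\]
Hence $|d\mathcal H/dt|=|\partial_t\mathcal H|\le Ce^a$, and \eqref{agrowth} gives $\mathcal H\le Ce^a$. So the geodesic exists for all $t$, and $e^{2a}/\mathcal H$ is bounded below. Its affine length is infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:data}]
At $t=0$, equation \eqref{eqR} gives $\partial_\pm^2R=\partial_\pm^2R_b+RU$. The constraints become
\[
B_\pm\beta_\pm=U+\tfrac12\big(|\chi_\pm|^2-j^2w^{-2}\big),\qquad U=\tfrac12|K|^2e^\beta w^{-n}\Phi_{\hat K}(\chi).
\]
They give $\beta_t$ in terms of $\beta$, and they require $\beta_x=|K|^2h_1e^\beta+h_2$. Here $h_2$ is smooth and compactly supported. Since $1/B_\pm\le w^2$ and $n\ge7/2$, the function $h_1$ and its derivatives are $O(w^{-3/2})$. The equation is linear in $e^{-\beta}$:
\[
(e^{-\beta})'=-|K|^2h_1-h_2e^{-\beta}.
\]
For small $K$, the solution with $\beta(0)=0$ stays between two positive constants. So $\beta$ is bounded, and $\beta_\pm$ is bounded in $\tH^{k-1}$, uniformly in $K$. If $\chi$ has the data of $\chi_b$, then $\beta_\pm=U/B_\pm$, and $\mathcal N_k=O(|K|^2)$.
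\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} M. T. Anderson. On long-time evolution in general relativity and geometrization of 3-manifolds. \emph{Comm. Math. Phys.} 222 (2001), 533--567.

\bibitem{A2} M. T. Anderson. Cheeger--Gromov theory and applications to general relativity. In \emph{The Einstein Equations and the Large Scale Behavior of Gravitational Fields}, Birkh\"auser, 2004, 347--377.

\bibitem{BR} A. Bellati and M. Reiris. Towards long-time geometrization: stability of the double-cusp spacetimes under ${\rm T}^2$-symmetry. arXiv:2311.17180.

\bibitem{BCIM} B. K. Berger, P. T. Chru\'sciel, J. Isenberg and V. Moncrief. Global foliations of vacuum spacetimes with $T^2$ isometry. \emph{Ann. Physics} 260 (1997), 117--148. arXiv:gr-qc/9702007.

\bibitem{BIL} B. K. Berger, J. Isenberg and A. Layne. Stability within $T^2$-symmetric expanding spacetimes. arXiv:1812.07766.

\bibitem{CKX} J.-M. Coron, J. Krieger and S. Xiang. Wave maps from circle to Riemannian manifold: global controllability is equivalent to homotopy. arXiv:2509.12779.

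\bibitem{FM} A. E. Fischer and V. Moncrief. The reduced Einstein equations and the conformal volume collapse of 3-manifolds. \emph{Class. Quantum Grav.} 18 (2001), 4493.

\bibitem{HHW} C. G. Hewitt, J. T. Horwood and J. Wainwright. Asymptotic dynamics of the exceptional Bianchi cosmologies. arXiv:gr-qc/0211071.

\bibitem{LS} P. G. LeFloch and J. Smulevici. Future asymptotics and geodesic completeness of polarized $T^2$-symmetric spacetimes. \emph{Anal. PDE} 9 (2016), 363--395.

\bibitem{Mo} V. Moncrief. Global properties of Gowdy spacetimes with $T^3\times\R$ topology. \emph{Ann. Physics} 132 (1981), 87--107.

\bibitem{Re} M. Reiris. The ground state and the long-time evolution in the CMC Einstein flow. \emph{Ann. Henri Poincar\'e} 10 (2010), 1559--1604.

\bibitem{Ri1} H. Ringstr\"om. On a wave map equation arising in general relativity. \emph{Comm. Pure Appl. Math.} 57 (2004), 657--703.

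\bibitem{Ri2} H. Ringstr\"om. Instability of spatially homogeneous solutions in the class of $\T^2$-symmetric solutions to Einstein's vacuum equations. \emph{Comm. Math. Phys.} 334 (2015), 1299--1375.

\bibitem{Si} T. C. Sideris. Global existence of harmonic maps in Minkowski space. \emph{Comm. Pure Appl. Math.} 42 (1989), 1--13.

\end{thebibliography}

\end{document}
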